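\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\begin{document}

\title{Sharp sphere theorems for connections under the Yang--Mills and Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For Riemannian \textit{metrics}, the maximum principle for systems \cite{H1},
\cite{CL} has led to optimal theorems. The Ricci flow makes every pointwise
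strictly $1/4$-pinched metric round \cite{BS1}, \cite{B1}, and with surgery it
classifies the closed manifolds of positive isotropic curvature \cite{H2},
\cite{B3}, \cite{BT}. For \textit{connections} on a general bundle there is a
parallel question: how much curvature may a connection have if the Yang--Mills
flow is to make it flat? Most of the known answers either concern a special base
manifold or involve a small unspecified constant.

In this paper we give a sharp answer in all dimensions $n\geq3$ and for all
compact structure groups at once. We measure the curvature $F$ of a connection
by the largest modulus $[F]$ of an eigenvalue of $\ad F(e_1,e_2)$, over
orthonormal pairs $e_1,e_2$. The Levi-Civita connection of the unit sphere is a
stationary solution with $[F]=1$. We prove that this is the first obstruction to
convergence. On any closed manifold of even dimension whose isotropic curvature
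is at least that of the unit sphere, every connection with $[F]<1$ flows to a
flat connection, and the same holds in odd dimensions under one more curvature
inequality (see Theorem \ref{thm fixed}). We also determine what happens when
$[F]\leq1$ (see Theorem \ref{thm rigid}). We then prove a \textit{pointwise}
version, in which $[F]$ is compared only with the curvature of the base at the
same point, by running the Yang--Mills flow along the Ricci flow (see Theorem
\ref{thm pointwise}). For example, if the sectional curvatures satisfy
\[
K_{\max}+3[F]<4K_{\min}
\]
at each point, then the metric becomes round and the connection becomes flat.
For $F=0$ this is the differentiable sphere theorem of Brendle and Schoen, which
our proof uses.

The closest earlier result is the gap theorem of Bourguignon and Lawson
\cite{BL} for Yang--Mills connections on round spheres. Its hypothesis is a
pointwise bound for the Euclidean norm of $F$, and it neither implies nor is
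implied by ours. The Euclidean norm grows when one takes direct sums of copies
of a bundle, whereas $[F]$ does not change. Gap theorems in integral norms were
proved by Gerhardt \cite{Ge} and Feehan \cite{F}, and with a sharp constant in
dimension four by Gursky, Kelleher and Streets \cite{GKS}; for parabolic
versions see \cite{DW}. The idea of deforming an almost flat connection on a
pinched manifold to a flat one goes back to Ruh \cite{Ru}, and heat flows were
used for this purpose in \cite{MR}. The operator norm of $F(e_1,e_2)$ is the
quantity which defines Gromov's $K$-area \cite{Gr}. On an even-dimensional spin
manifold with scalar curvature at least $n(n-1)$, the Lichnerowicz formula shows
that the twisted Dirac index vanishes if this norm is less than $1/2$. Under our
stronger curvature hypothesis, and with the same constant, the bundle itself is
flat (see Corollary \ref{cor vector}).

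For a fixed metric the proof rests on two inequalities. The quadratic term of
the evolution equation is controlled, with no loss, by Bernstein's inequality
for functions of exponential type; this use of it is familiar from the theory of
Hermitian operators on Banach spaces \cite{Si}. The linear term is controlled by
a comass version of the Bochner inequality of Micallef--Wang \cite{MW} and Seaman
\cite{Se}. In the pointwise case there is an additional difficulty. Under the
Ricci flow a component of $F$ grows at the rate of the sectional curvature of
its own plane, which can be much larger than the smallest curvature. We deal
with this by adjoining to the system a function and a symmetric $2$-tensor which
solve reaction-diffusion equations of their own. They bound $F$ from above and
the Riemann tensor from below, and the enlarged system has an invariant convex
set. The algebra of this step draws on B\"ohm--Wilking \cite{BW} and Brendle
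\cite{B2}.

Two natural statements are not proved here. We do not know whether a bound on
the isotropic curvature alone suffices in odd dimensions, or whether the
pointwise theorem holds under the weaker curvature condition of \cite{B1}.

\section{Main results}

Let $(M^n,g)$ be a closed connected Riemannian manifold with $n\geq3$. We write
its curvature tensor $R$ in orthonormal frames, with the sign for which
$R_{1212}$ is a sectional curvature. Let $G$ be a compact Lie group, let
$|\cdot|$ be an invariant Euclidean norm on its Lie algebra $\g$, and let
$P\rightarrow M$ be a principal $G$-bundle. All metrics and connections are
smooth. A family of connections $A(t)$ on $P$, with curvatures $F=F_{A(t)}$,
solves the Yang--Mills flow if
\begin{equation}
\frac{\partial}{\partial t}A=-D_A^{\ast}F_A. \label{eq YM}
\end{equation}
The stationary solutions are the Yang--Mills connections.

For $X\in\g$ let $\|X\|$ be the largest modulus of an eigenvalue of $\ad X$.
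This is an invariant seminorm, since it is the operator norm of $\ad X$ on
$(\g,|\cdot|)$. For $\g=\mathfrak{u}(m)$ it is the difference between the
largest and smallest eigenvalues of $iX$. Define
\[
[F](x)\doteqdot\max\{\|F(e_1,e_2)\|:e_1,e_2\in T_xM\text{ orthonormal}\}.
\]
The Levi-Civita connection of a sphere of curvature $\kappa$ is Yang--Mills and
has $[F]\equiv\kappa$.

We ask on which manifolds every connection with $[F]<\kappa$ flows to a flat
one. Consider the following two conditions on $g$:\smallskip

\textbf{I}. Every orthonormal four-frame satisfies
\[
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\geq4\kappa,
\]
and, if $n$ is odd, every orthonormal three-frame satisfies
$R_{1313}+R_{2323}\geq2\kappa$;

\textbf{II}. Every orthonormal basis satisfies
\[
\sum_{p=3}^{n}(R_{1p1p}+R_{2p2p})-2\sum_{j=2}^{\lfloor n/2\rfloor}
R_{1,2,2j-1,2j}\geq2(n-2)\kappa.
\]

Condition \textbf{I} implies condition \textbf{II} by summation, and both hold
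with equality in constant curvature $\kappa$. For $n=3$ both say that
$\Ric\geq2\kappa g$.

\begin{theorem}
\label{thm fixed} Assume that $g$ satisfies condition \textbf{II} with a
constant $\kappa\in\mathbb{R}$. Let $\lambda(t)$ be a positive solution of
\begin{equation}
\lambda^{\prime}=2(n-2)\lambda(\lambda-\kappa), \label{eq logistic}
\end{equation}
and let $A_0$ be a connection with $[F_{A_0}]\leq\lambda(0)$. Then the solution
of (\ref{eq YM}) starting at $A_0$ exists and satisfies
$[F_{A(t)}]\leq\lambda(t)$ for as long as $\lambda(t)$ is finite.

If $[F_{A_0}]<\kappa$ on $M$, then $A(t)$ exists for all $t\geq0$ and converges
exponentially fast in $C^{\infty}$ to a flat connection. The flow defines a
gauge-equivariant deformation retraction of $\{A:[F_A]<\kappa\}$ onto the space
of flat connections on $P$.
\end{theorem}

The constants in (\ref{eq logistic}) do not depend on $G$, on an upper bound for
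the curvature of $g$, or on the volume. For a skew-symmetric or skew-Hermitian
matrix, $\|X\|$ is at most twice the operator norm. Hence we have the following.

\begin{corollary}
\label{cor vector} Assume condition \textbf{II} with $\kappa>0$. Let $E$ be a
Euclidean or Hermitian vector bundle of any rank with a metric connection such
that $F(e_1,e_2)$ has operator norm less than $\kappa/2$ for all orthonormal
pairs. Then $E$ has a flat metric connection. If $M$ is simply connected, then
$E$ is trivial.
\end{corollary}

The half-spinor bundles of even-dimensional spheres show that $\kappa/2$ cannot
be increased. The next theorem shows that round metrics are the only ones
satisfying condition \textbf{I} for which the threshold is attained, and it
lists the extremal Yang--Mills connections.

\begin{theorem}
\label{thm rigid} (i) Suppose that condition \textbf{II} holds at each $x\in M$
with a number $\kappa(x)$. Then every Yang--Mills connection with
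$[F](x)<\kappa(x)$ for all $x$ is flat.

(ii) Assume condition \textbf{I} with a constant $\kappa>0$, and let
$[F_{A_0}]\leq\kappa$. Then either the flow starting at $A_0$ converges to a
flat connection, or $g$ has constant curvature $\kappa$.

(iii) If in (ii) the connection $A_0$ is Yang--Mills and not flat, then its
pull-back to the universal cover $S^n$ is induced from the Levi-Civita
connection by a homomorphism $\rho:\mathrm{Spin}(n)\rightarrow G$ with
$\|d\rho(e_1\wedge e_2)\|=1$. Conversely, every connection induced in this way
is Yang--Mills with $[F]\equiv\kappa$.
\end{theorem}

We now let the metric move. Extend $R$ complex multilinearly, and let
$\kappa_{\mathbb{C}}(x)$ be the minimum of the complex sectional curvatures
$R(\xi,\eta,\bar{\xi},\bar{\eta})$ over all Hermitian orthonormal pairs
$\xi,\eta\in T_xM\otimes\mathbb{C}$. Consider the system
\begin{equation}
\frac{\partial}{\partial t}g=-2\Ric,\qquad
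\frac{\partial}{\partial t}A=-D_A^{\ast}F_A, \label{eq coupled}
\end{equation}
where the adjoint is taken with respect to $g(t)$.

\begin{theorem}
\label{thm pointwise} Let $g_0$ be a metric on $M$ and $A_0$ a connection on $P$
such that
\[
[F_{A_0}](x)<\kappa_{\mathbb{C}}(x)\quad\text{for every }x\in M.
\]
Then the solution of (\ref{eq coupled}) exists on the whole maximal interval
$[0,T)$ of the Ricci flow. As $t\rightarrow T$, the metrics $g(t)$, rescaled to
constant volume, converge to a metric of constant positive curvature, and $A(t)$
converges in $C^{\infty}$ to a flat connection.
\end{theorem}

Again the round sphere shows that the inequality must be strict. Berger's
estimate $|R_{1234}|\leq\frac23(K_{\max}-K_{\min})$ gives, as in \cite{BS1},
$\kappa_{\mathbb{C}}\geq\frac13(4K_{\min}-K_{\max})$. So Theorem
\ref{thm pointwise} contains the pinching statement of the introduction.

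\section{The maximum principle and the Bochner formula}

In this section we collect the known results which we use, and prove the two
inequalities on which everything else depends. The following is the
time-dependent maximum principle of Chow and Lu \cite{CL}; for sets independent
of time it is due to Hamilton \cite{H1}.

\begin{theorem}
\label{thm max} Let $V\rightarrow M$ be a vector bundle with a fixed bundle
metric and a smooth family of compatible connections $\nabla(t)$, and let $g(t)$
be a smooth family of metrics on $M$. Let $\mathcal{K}(t)\subset V$ be invariant
under $\nabla(t)$-parallel translation, with nonempty convex fibers and closed
space-time track. Let $\Psi$ be a smooth time-dependent fiber preserving map of
$V$. If the ODE $\sigma^{\prime}=\Psi(\sigma,t)$ preserves $\mathcal{K}(t)$ in
every fiber, then so does the PDE
$\partial_t\sigma=\Delta\sigma+\Psi(\sigma,t)$.
\end{theorem}

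We will check the hypothesis on the ODE in the following standard way.

\begin{lemma}
\label{lem ode} Let $\ell_a(v,t)$ be affine functions of $v\in\mathbb{R}^k$,
indexed by a compact set, such that $\ell_a$ and $\partial_t\ell_a$ are
continuous in $(a,v,t)$. Let
$\mathcal{J}(t)=\{v:\ell_a(v,t)\geq0\text{ for all }a\}$, and assume that some
$v_{\ast}$ satisfies $\ell_a(v_{\ast},t)>0$ for all $a,t$. Suppose that the
derivative of $\ell_a$ along the smooth ODE $v^{\prime}=\Psi(v,t)$ is
nonnegative whenever $v\in\mathcal{J}(t)$ and $\ell_a(v,t)=0$. Then the ODE
preserves $\mathcal{J}(t)$.
\end{lemma}

\begin{proof}
Add $\varepsilon(v_{\ast}-v)$ to $\Psi$, and replace the initial value $v_0$ by
$v_0+\varepsilon(v_{\ast}-v_0)$. Then all $\ell_a$ are initially positive. At a
first time where some $\ell_a$ vanishes, its derivative would be at least
$\varepsilon\ell_a(v_{\ast},t)>0$, which is impossible. Now let
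$\varepsilon\rightarrow0$.
\end{proof}

Under (\ref{eq YM}) the curvature $\Phi=F$ satisfies the Bochner formula (see
\cite{BL})
\begin{equation}
\frac{\partial}{\partial t}\Phi=\Delta\Phi-\W\Phi+\N(\Phi), \label{eq Bochner}
\end{equation}
where, summing over repeated indices,
\[
(\W\Phi)_{ij}=\Ric_{ik}\Phi_{kj}+\Ric_{jk}\Phi_{ik}-R_{ijkl}\Phi_{kl},\qquad
\N(\Phi)_{ij}=2[\Phi_{ik},\Phi_{kj}].
\]
Equation (\ref{eq Bochner}) and the quantity $[\Phi]$ make sense for $2$-forms
with values in any bundle $\mathfrak{e}$ of compact Lie algebras, with
connections which preserve the bracket and an invariant inner product.

We use the following standard facts about (\ref{eq YM}) (see \cite{DK},
\cite{St}, \cite{W}). There is a unique maximal smooth solution, and it depends
continuously on $A_0$. It extends past any finite time up to which $|F|$ is
bounded. If $|F|\leq C_0$ on $M\times[t-1,t]$, then $|\nabla^kF|\leq C_k$ at
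time $t$, where $C_k$ depends only on $k$, $C_0$, $G$ and $g$. These facts come
from DeTurck's trick and Shi-type estimates, and they hold with the same proofs
when $g$ depends smoothly on $t$, the constants then depending on bounds for $g$
and its derivatives.

\begin{lemma}
\label{lem converge} Let $A(t)$, $t\geq0$, solve (\ref{eq YM}), with respect to
a fixed metric or to a smoothly convergent normalized Ricci flow. If
$|F|\leq Ce^{-at}$ with $a>0$, then $A(t)$ converges exponentially fast in each
$C^k$ norm to a flat connection.
\end{lemma}

\begin{proof}
All $\nabla^kF$ are bounded for $t\geq1$. Landau's inequality along geodesics
gives $\sup|\nabla^{k+1}F|^2\leq C\sup|\nabla^kF|\,\sup|\nabla^{k+2}F|$, so by
induction all $\nabla^kF$ decay exponentially. The same then holds for all
$\nabla^k\partial_tA$. Hence $A(t)$ converges in $C^0$. If it converges in
$C^{k-1}$, then the $C^k$ norms defined by $A(t)$ and by $A(0)$ are uniformly
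equivalent, and so it converges in $C^k$. The limit has zero curvature.
\end{proof}

The first inequality concerns the quadratic term.

\begin{lemma}
\label{lem bracket} Let $\nu$ be an invariant seminorm on a compact Lie algebra.
Then
\[
\nu([X,Z])\leq\|X\|\,\nu(Z)\quad\text{for all }X,Z.
\]
\end{lemma}

\begin{proof}
Let $\theta$ be a linear functional with $|\theta|\leq\nu$, and put
$f(s)=\theta(e^{s\ad X}Z)$. This is a finite trigonometric sum with frequencies
in $[-\|X\|,\|X\|]$, and $|f|\leq\nu(Z)$ on $\mathbb{R}$. Bernstein's inequality
\cite{Bo} says that an entire function of exponential type $r$ satisfies
$|f^{\prime}(0)|\leq r\sup_{\mathbb{R}}|f|$. So
$|\theta([X,Z])|\leq\|X\|\,\nu(Z)$, and we take the supremum over $\theta$.
\end{proof}

The second concerns the linear term.

\begin{lemma}
\label{lem comass} Assume condition \textbf{II} at a point. Let $\varphi$ be a
real $2$-form there with $\varphi(v,w)\leq\lambda$ for all orthonormal pairs
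$v,w$. Then in every orthonormal basis
\[
(\W\varphi)_{12}\geq2(n-2)\kappa\lambda-C(n)|R|\Big(\lambda-\varphi_{12}
+\sum_{p\geq3}(|\varphi_{1p}|+|\varphi_{2p}|)\Big).
\]
If $\varphi_{12}=\lambda$, then $(\W\varphi)_{12}\geq2(n-2)\kappa\lambda$.
\end{lemma}

\begin{proof}
Let $a=\Ric_{11}+\Ric_{22}-2R_{1212}=\sum_{p\geq3}(R_{1p1p}+R_{2p2p})$. Up to
terms which are products of a component of $R$ with $\lambda-\varphi_{12}$,
$\varphi_{1p}$ or $\varphi_{2p}$, $p\geq3$, the quantity $(\W\varphi)_{12}$
equals
\[
a\lambda-\sum_{p,q\geq3}R_{12pq}\varphi_{pq}.
\]
This expression does not depend on the choice of $e_3,\dots,e_n$. Choose these
vectors so that the skew matrix $(R_{12pq})_{p,q\geq3}$ is in normal form, with
entries $r_j=R_{1,2,2j-1,2j}\geq0$. Then the expression becomes
\[
a\lambda-2\sum_jr_j\varphi_{2j-1,2j}\geq\lambda\Big(a-2\sum_jr_j\Big)
\geq2(n-2)\kappa\lambda.
\]
If $\varphi_{12}=\lambda$, then the pair $e_1,e_2$ maximizes $\varphi$. Rotating
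either vector toward $e_p$ shows that $\varphi_{1p}=\varphi_{2p}=0$.
\end{proof}

For an invariant seminorm $\nu$, let $[\Phi]_{\nu}$ be the maximum of
$\nu(\Phi(e_1,e_2))$ over orthonormal pairs. The terms $k=1,2$ in
$\N(\Phi)_{12}$ vanish, so Lemma \ref{lem bracket} gives
\begin{equation}
\nu(\N(\Phi)_{12})\leq2(n-2)[\Phi]\,[\Phi]_{\nu}. \label{eq quadratic}
\end{equation}
Suppose that condition \textbf{II} holds, that $|\theta|\leq\nu$, and that
$\theta(\Phi_{12})=[\Phi]_{\nu}=\lambda$. Applying Lemma \ref{lem comass} to
$\varphi=\theta(\Phi)$, we get
\begin{equation}
\theta\big((-\W\Phi+\N(\Phi))_{12}\big)\leq2(n-2)\lambda\,([\Phi]-\kappa).
\label{eq key}
\end{equation}

\section{Proof of Theorem \ref{thm fixed}\label{sect fixed}}

The seminorm $\|\cdot\|$ vanishes on the center of $\g$, so we work with the
invariant norm
\begin{equation}
\nu(X)=\max\{\|X\|,\varepsilon|X|\}, \label{eq nu}
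\end{equation}
where $\varepsilon>0$ is so small that $[F_{A_0}]_{\nu}\leq\lambda(0)$. In the
bundle $V=\Lambda^2T^{\ast}M\otimes\ad P$, with the connections induced by $g$
and $A(t)$, let
\[
\mathcal{K}(t)=\{\Phi:[\Phi]_{\nu}\leq\lambda(t)\}.
\]
This set is invariant under parallel translation, and its space-time track is
closed. Each fiber is defined by the affine inequalities
$\lambda(t)-\theta(\Phi(e_1,e_2))\geq0$, indexed by the compact set of
orthonormal pairs and functionals with $|\theta|\leq\nu$. All of them are strict
at $\Phi=0$.

Suppose that $\Phi\in\mathcal{K}(t)$ and that one of these inequalities is an
equality. Since $[\Phi]\leq[\Phi]_{\nu}=\lambda$, it follows from (\ref{eq key})
and (\ref{eq logistic}) that along the ODE $\Phi^{\prime}=-\W\Phi+\N(\Phi)$
\[
\frac{d}{dt}\big(\lambda-\theta(\Phi_{12})\big)
\geq\lambda^{\prime}-2(n-2)\lambda(\lambda-\kappa)=0.
\]
By Lemma \ref{lem ode} and Theorem \ref{thm max}, we have
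$[F_{A(t)}]_{\nu}\leq\lambda(t)$ while both sides are defined. As $\nu$ is a
norm, this bounds $|F|$, and so the flow exists for as long as $\lambda$ is
finite.

If $[F_{A_0}]<\kappa$ on $M$, we may take $\lambda(0)<\kappa$. Then
\[
\lambda(t)=\frac{\kappa\lambda(0)}
{\lambda(0)+(\kappa-\lambda(0))e^{2(n-2)\kappa t}}
\]
decays exponentially, and Lemma \ref{lem converge} gives the convergence. The
same $\lambda(0)$ and $\varepsilon$ can be used for all initial data in a
neighborhood of $A_0$, so the convergence is locally uniform in $A_0$. Hence the
map $(A_0,t)\mapsto A(t)$ is continuous for $t\in[0,\infty]$. It preserves the
set $\{[F]<\kappa\}$, fixes the flat connections and commutes with gauge
transformations. This completes the proof of Theorem \ref{thm fixed}.

\section{Proof of Theorem \ref{thm rigid}}

We first prove two lemmas for a general bundle $\mathfrak{e}$ of compact Lie
algebras. Part (i) is the case $\mathfrak{e}=\ad P$, $\Phi=F$ of the first.

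\begin{lemma}
\label{lem gap} Suppose that condition \textbf{II} holds at each $x$ with a
number $\kappa(x)$. A stationary solution of (\ref{eq Bochner}) with
$[\Phi](x)<\kappa(x)$ for all $x$ is zero.
\end{lemma}

\begin{proof}
Let $\nu=|\cdot|$ and $\lambda=\max_M[\Phi]_{\nu}$. Choose a point $x$, an
orthonormal pair and a functional $|\theta|\leq\nu$ with
$\theta(\Phi_{12})=\lambda$. Extend $e_1,e_2,\theta$ by parallel translation
along the geodesics from $x$. The function $\theta(\Phi_{12})$ has a maximum at
$x$, so $\theta((\Delta\Phi)_{12})\leq0$ there. Now (\ref{eq Bochner}) and
(\ref{eq key}) give $0\leq\lambda([\Phi](x)-\kappa(x))$. Hence $\lambda=0$.
\end{proof}

\begin{lemma}
\label{lem strong} Assume condition \textbf{II} with a constant $\kappa>0$. Let
$\Phi$ solve (\ref{eq Bochner}) on an open time interval, with
$[\Phi]\leq\kappa$. Suppose that $\theta(\Phi(e_1,e_2))=\kappa$ at $(x_0,t_0)$,
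where $e_1,e_2$ are orthonormal and $|\theta|\leq\|\cdot\|$. Then at time $t_0$
this equality persists when $e_1,e_2,\theta$ are parallel translated along any
path from $x_0$.
\end{lemma}

\begin{proof}
We use Bony's strong maximum principle in the form given in Proposition 4 of
\cite{BS2}: if $u\geq0$ is smooth, $X_i$ are smooth vector fields, and locally
$\sum X_iX_iu\leq C(u+|du|)$, then a smooth path whose velocity is a smooth
linear combination of the $X_i$ stays in $\{u=0\}$ if it starts there.

Let $\mathcal{P}$ be the bundle whose fiber over $x$ consists of an orthonormal
basis of $T_xM$ together with an isometric Lie algebra isomorphism
$\mathfrak{e}_x\rightarrow\mathfrak{e}_{x_0}$. On the product of $\mathcal{P}$
with the time interval we have the functions $\varphi_{ij}=\theta(\Phi_{ij})$
and $u=\kappa-\varphi_{12}\geq0$. Let $X_i$ be the horizontal lift of $e_i$ at
time $t$. By (\ref{eq Bochner}),
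\[
\sum_iX_iX_iu=\frac{\partial u}{\partial t}-(\W\varphi)_{12}
+\theta(\N(\Phi)_{12}).
\]
By (\ref{eq quadratic}) the last term is at most $2(n-2)\kappa^2$. For $p\geq3$
the functions $\varphi_{1p}$ and $\varphi_{2p}$ are, up to sign, derivatives of
$u$ in vertical directions. So Lemma \ref{lem comass} with $\lambda=\kappa$
gives $(\W\varphi)_{12}\geq2(n-2)\kappa^2-C(u+|du|)$. Therefore
$\sum X_iX_iu\leq C(u+|du|)$, and the lemma follows.
\end{proof}

We also need a well-known consequence of the classification of holonomy groups
(see \cite{Be}).

\begin{lemma}
\label{lem holonomy} Under condition \textbf{I} with $\kappa>0$, the restricted
holonomy group of $g$ is the standard $SO(m)$, where $m\geq3$ and $m=n$ or
$m=n-1$.
\end{lemma}

\begin{proof}
If $n=3$, then $\Ric>0$, so the holonomy is irreducible and equals $SO(3)$. Let
$n\geq4$. A product of two factors of dimension at least two has a vanishing
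isotropic curvature. So the universal cover is $N$ or $\mathbb{R}\times N$, with
$N$ irreducible of dimension $m\geq3$. Suppose that the holonomy group of $N$ is
not $SO(m)$. Then $m\geq4$, and $N$ has positive isotropic curvature. Hence $N$
is neither K\"ahler nor Ricci flat. By Berger's theorem it is a symmetric space
other than a sphere, or it is quaternionic K\"ahler with $m\geq8$. In both cases
$N$ is Einstein with positive scalar curvature, hence compact, and it is not a
homotopy sphere. This contradicts the theorem of Micallef and Moore \cite{MM}
that a closed simply connected manifold of positive isotropic curvature is a
homotopy sphere.
\end{proof}

\begin{proof}[Proof of (ii)]
By Theorem \ref{thm fixed} with $\lambda\equiv\kappa$, the flow exists for all
time and $[F]\leq\kappa$. If $[F]<\kappa$ on $M$ at time $1$, it converges to a
flat connection. Otherwise $\theta(F(e_1,e_2))=\kappa$ at some $(x_0,1)$, as in
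Lemma \ref{lem strong}. We work at time $1$ and show that $g$ has constant
curvature.

Let $\mathfrak{h}\subset\mathfrak{so}(m)\oplus\g$ be the holonomy algebra at
$x_0$ of the Levi-Civita connection and $A$ taken together. It projects onto
$\mathfrak{so}(m)$, with kernel the ideal $\mathfrak{k}=\mathfrak{h}\cap\g$. The
orthogonal complement of $\mathfrak{k}$ in $\mathfrak{h}$ is also an ideal, and
it projects isomorphically onto $\mathfrak{so}(m)$. So there is a homomorphism
$\rho:\mathfrak{so}(m)\rightarrow\g$ with
\begin{equation}
\mathfrak{h}=\{(X,\rho(X)+Z):X\in\mathfrak{so}(m),\ Z\in\mathfrak{k}\},\qquad
[\rho(\mathfrak{so}(m)),\mathfrak{k}]=0. \label{eq holonomy}
\end{equation}
If $\rho=0$, then the holonomy group contains $SO(m)\times\{1\}$, and Lemma
\ref{lem strong} gives $\theta(F(ae_1,ae_2))=\kappa$ for all $a\in SO(m)$. But
the average of $ae_1\wedge ae_2$ over $SO(m)$ is zero, because $m\geq3$ and
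$m\geq n-1$. Hence $\rho\neq0$.

For a unit decomposable $2$-vector $\sigma$ at any point, let
$R(\sigma)\in\mathfrak{so}(m)$ be the curvature endomorphism of $g$. After
parallel translation to $x_0$, the pair $(R(\sigma),F(\sigma))$ lies in
$\mathfrak{h}$. Thus
\begin{equation}
F(\sigma)=\rho(R(\sigma))+F^{\prime}(\sigma),\qquad
F^{\prime}(\sigma)\in\mathfrak{k}. \label{eq split}
\end{equation}
On the image of $\rho$ we have $\ad F(\sigma)=\ad\rho(R(\sigma))$. So on any
ideal of $\mathfrak{so}(m)$ on which $\rho$ is injective, the eigenvalues of
$\ad R(\sigma)$ have modulus at most $\kappa$. On the other hand, averaging
condition \textbf{II} over all orthonormal bases gives
\begin{equation}
\scal\geq n(n-1)\kappa. \label{eq scal}
\end{equation}

Suppose that $m\neq4$. Then $\mathfrak{so}(m)$ is simple and $\rho$ is
injective. If $R(\sigma)$ has eigenvalues $\pm ia_j$ with
$a_1\geq a_2\geq\dots\geq0$, then $\ad R(\sigma)$ has the eigenvalue
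$i(a_1+a_2)$, where $a_2=0$ if $m=3$. The sectional curvature of $\sigma$ is at
most $a_1$, hence at most $\kappa$. By (\ref{eq scal}) all sectional curvatures
equal $\kappa$.

Suppose that $m=4$. We may assume that $\rho$ is injective on the ideal
$\Lambda^+$ of $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$. Each
$X\in\Lambda^+$ can be written as $a(f_1\wedge f_2+f_3\wedge f_4)$ in an
orthonormal basis, with $a\geq0$. Then $\ad X$ has the eigenvalue $2ia$, and
$\langle X,\sigma\rangle\leq a$. So the curvature operator $\mathcal{R}$
satisfies $\langle\mathcal{R}\sigma,\sigma^+\rangle\leq\kappa/2$ for every unit
decomposable $\sigma\in\Lambda^2\mathbb{R}^4$. The sum of the left side over the
six coordinate planes of any orthonormal basis is $\scal/4$. By (\ref{eq scal})
we get $n=4$, $\scal=12\kappa$ and
\[
\langle\mathcal{R}(\sigma^++\sigma^-),\sigma^+\rangle=\kappa/2\quad
\text{whenever }\sigma^{\pm}\in\Lambda^{\pm},\ |\sigma^{\pm}|^2=1/2.
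\]
Changing the sign of $\sigma^-$ shows that $\mathcal{R}$ preserves
$\Lambda^{\pm}$ and equals $\kappa$ on $\Lambda^+$. On $\Lambda^-$ it has trace
$3\kappa$, and condition \textbf{I} says that the sum of any two of its
eigenvalues there is at least $2\kappa$. So $\mathcal{R}=\kappa$ on $\Lambda^-$
too.
\end{proof}

\begin{proof}[Proof of (iii)]
By (ii), $g$ has constant curvature, and we may replace $M$ by $S^n$. Then the
holonomy group is connected and $m=n$. With the notation of (\ref{eq holonomy}),
the subalgebras $\rho(\mathfrak{so}(n))$ and $\mathfrak{k}$ define parallel
subbundles of $\ad P$. They commute, and their intersection is zero since the
first is semisimple. Hence the form $F^{\prime}$ in (\ref{eq split}) is a
stationary solution of (\ref{eq Bochner}) with values in the bundle
$\mathfrak{e}$ with fiber $\mathfrak{k}$. As
$\ad F(\sigma)=\ad F^{\prime}(\sigma)$ on $\mathfrak{k}$, we have
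$[F^{\prime}]\leq\kappa$, where now $\|\cdot\|$ is the seminorm of the Lie
algebra $\mathfrak{k}$.

The holonomy transformations $\exp(X,\rho(X))$ act trivially on $\mathfrak{k}$,
and one of them interchanges any given orthonormal vectors $e_1,e_2$. By Lemma
\ref{lem strong}, the equality $[F^{\prime}]=\kappa$ at some point would give
$\kappa=-\kappa$. So $[F^{\prime}]<\kappa$ everywhere, and $F^{\prime}=0$ by
Lemma \ref{lem gap}.

By the Ambrose--Singer theorem, $\mathfrak{h}$ is therefore the graph of $\rho$.
Integrate $\rho$ to a homomorphism $\mathrm{Spin}(n)\rightarrow G$. A holonomy
subbundle of the fiber product of the spin bundle with $P$ is then the graph of
a $\rho$-equivariant bundle map which preserves the connections. This says that
$A_0$ is induced by $\rho$. An induced connection has parallel curvature, so it
is Yang--Mills, and it has $[F]\equiv\kappa\|d\rho(e_1\wedge e_2)\|$. In our
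case this number is at most $\kappa$, and by (i) it equals $\kappa$. The
converse follows from the same formula.
\end{proof}

\section{Proof of Theorem \ref{thm pointwise}}

We use Uhlenbeck's trick, that is, we write all tensors in orthonormal frames
which evolve by $\partial_te_i=\Ric(e_i)$. This cancels the Ricci terms in
(\ref{eq Bochner}), and (\ref{eq coupled}) gives
\begin{align}
\frac{\partial}{\partial t}R&=\Delta R+Q(R), \label{eq R}\\
\frac{\partial}{\partial t}F_{ij}&=\Delta F_{ij}+R_{ijkl}F_{kl}+\N(F)_{ij},
\label{eq F}
\end{align}
where
\[
Q(R)_{ijkl}=R_{ijpq}R_{klpq}+2R_{ipkq}R_{jplq}-2R_{iplq}R_{jpkq}.
\]
Let $\mathcal{C}$ be the cone of algebraic curvature tensors $S$ with
$S(\xi,\eta,\bar{\xi},\bar{\eta})\geq0$ for all complex vectors $\xi,\eta$. We
need two results of Brendle and Schoen \cite{BS1} (see also \cite{NW}). First,
if $S\in\mathcal{C}$ and $S(\xi,\eta,\bar{\xi},\bar{\eta})=0$, then
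$Q(S)(\xi,\eta,\bar{\xi},\bar{\eta})\geq0$. Second, if $\kappa_{\mathbb{C}}>0$
on $M$, then the normalized Ricci flow exists for all time and converges
smoothly to a metric of constant positive curvature.

For symmetric $2$-tensors $B,H$ and an algebraic curvature tensor $S$, define
\begin{align*}
(B\wedge H)_{ijkl}&=B_{ik}H_{jl}+B_{jl}H_{ik}-B_{il}H_{jk}-B_{jk}H_{il},\\
(S\ast H)_{ij}&=S_{ikjl}H_{kl}.
\end{align*}
Thus $\frac12\id\wedge\id$ has constant curvature $1$, and $S\ast\id=\Ric(S)$.

We introduce two more unknowns, a function $c$ and a symmetric $2$-tensor $Y$.
Put
\[
H=Y+c\,\id,\qquad B=Y+\tfrac{c}{2}\,\id,\qquad S=R-B\wedge\id,\qquad
\mu=\tr H-c,
\]
and let $c$ and $Y$ evolve by
\begin{equation}
\frac{\partial c}{\partial t}=\Delta c+2\mu c,\qquad
\frac{\partial Y}{\partial t}=\Delta Y+2S\ast H+2\mu Y. \label{eq aux}
\end{equation}
The tensor $H$ will bound $F$ from above, and $B\wedge\id$ will bound $R$ from
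below.

\begin{proposition}
\label{prop ode} Let $c_0>0$ and $0<\delta\leq1$, and let $\nu\geq\|\cdot\|$ be
an invariant norm on $\g$. The ODE associated to (\ref{eq R}), (\ref{eq F}) and
(\ref{eq aux}) preserves the closed convex set $\mathcal{K}$ of all $(R,F,c,Y)$
such that $c\geq c_0$, $Y\geq0$, $S\in\mathcal{C}$ and
\begin{equation}
2\nu(F(v,w))\leq\delta\big(H(v,v)+H(w,w)\big)\quad
\text{for all }v,w\in\mathbb{R}^n. \label{eq barrier}
\end{equation}
\end{proposition}

\begin{proof}
The set $\mathcal{K}$ is defined by a compact family of affine inequalities. All
of them are strict when $c=2c_0$, $Y=\id$, $S=\id\wedge\id$ and $F=0$. So we may
use Lemma \ref{lem ode}. On $\mathcal{K}$ we have $H>0$ and $\mu>0$, and
$S\ast H\geq0$ because $S$ has nonnegative sectional curvature. Hence
$c^{\prime}\geq0$ and $Y^{\prime}\geq0$. Two families of inequalities
remain.\smallskip

\textit{The condition $S\in\mathcal{C}$.} We use the identity (compare
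\cite{B2})
\begin{equation}
Q(S+B\wedge\id)=Q(S)+2\Ric(S)\wedge B+2(S\ast B)\wedge\id+Q(B\wedge\id),
\label{eq polar}
\end{equation}
which holds for all $S$ and $B$. To check it, take a basis in which $B$ is
diagonal, with eigenvalues $b_i$, so that
$(B\wedge\id)_{ijkl}=(b_i+b_j)(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$.
The terms of $Q(S+B\wedge\id)_{ijkl}$ which are bilinear in $S$ and $B$ are then
the two middle terms in (\ref{eq polar}) together with
$2(b_i+b_j+b_k+b_l)(S_{ijkl}+S_{iljk}+S_{iklj})$, and this vanishes by the
Bianchi identity.

By the definitions of $B$ and $H$, the two middle terms add up to
$2\Ric(S)\wedge Y+2(S\ast H)\wedge\id$. Since $B^{\prime}=2S\ast H+2\mu B$, we
obtain
\begin{equation}
S^{\prime}=Q(S)+2\Ric(S)\wedge Y+E,\qquad
E=Q(B\wedge\id)-2\mu B\wedge\id. \label{eq S}
\end{equation}
Taking $S=B\wedge\id$ in (\ref{eq polar}) shows that $Q(B\wedge\id)$ is diagonal
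in the basis $e_i\wedge e_j$, with
\[
\tfrac12Q(B\wedge\id)_{ijij}=(n-2)b_ib_j+(b_i+b_j)\tr B+\sum_{k\neq i,j}b_k^2.
\]
Let $y_i=b_i-c/2\geq0$ be the eigenvalues of $Y$. As $\mu=\tr B+(n-2)c/2$,
\begin{align*}
\tfrac12E_{ijij}&=(n-2)\Big(b_ib_j-\frac{c}{2}(b_i+b_j)\Big)
+\sum_{k\neq i,j}b_k^2\\
&=(n-2)y_iy_j+\sum_{k\neq i,j}y_k(y_k+c)\geq0.
\end{align*}
So $E$ has nonnegative curvature operator. The same is true of
$\Ric(S)\wedge Y$, because both factors are nonnegative. Thus, if
$S(\xi,\eta,\bar{\xi},\bar{\eta})=0$, all three terms of $S^{\prime}$ in
(\ref{eq S}) are nonnegative on $(\xi,\eta,\bar{\xi},\bar{\eta})$.\smallskip

\textit{Condition (\ref{eq barrier}).} Write $U=\delta H$, so that
$U^{\prime}=2S\ast U+2\mu U$. The condition says that for every functional
$|\theta|\leq\nu$ the real $2$-form $\varphi=\theta(F)$ satisfies
\[
\ell\doteqdot U(v,v)+U(w,w)-2\varphi(v,w)\geq0\quad
\text{whenever }|v|^2+|w|^2=1.
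\]
Equivalently, the Hermitian matrix $U_{kl}+i\varphi_{kl}$ is nonnegative.
Suppose that $\ell=0$ for some $v,w,\theta$. Varying $v$ and $w$ gives
\begin{equation}
\varphi(\cdot,w)=U(\cdot,v),\qquad\varphi(v,\cdot)=U(\cdot,w).
\label{eq first}
\end{equation}
In particular $U(v,w)=0$ and $U(v,v)=U(w,w)=h$ for some $h>0$. Varying $\theta$
by the adjoint action gives
\begin{equation}
\theta([F(v,w),Z])=0\quad\text{for all }Z\in\g. \label{eq gauge}
\end{equation}
Along the ODE we have
$\frac12\ell^{\prime}=2\mu h+\Sigma_1-\Sigma_2-\Sigma_3$, where
\begin{align*}
\Sigma_1&=(S\ast U)(v,v)+(S\ast U)(w,w)-S(v,w,e_k,e_l)\varphi_{kl},\\
\Sigma_2&=(B\wedge\id)(v,w,e_k,e_l)\varphi_{kl},\\
\Sigma_3&=2\sum_k\theta([F(v,e_k),F(e_k,w)]).
\end{align*}

Let $\xi=v-iw$. By the Bianchi identity,
\[
\Sigma_1=S(\xi,e_k,\bar{\xi},e_l)(U_{kl}+i\varphi_{kl}).
\]
The matrix $U_{kl}+i\varphi_{kl}$ is a sum of matrices of the form
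$\eta_k\bar{\eta}_l$, and $S\in\mathcal{C}$. Hence $\Sigma_1\geq0$.

By (\ref{eq first}) and $B=H-\frac{c}{2}\id$,
\begin{align*}
\Sigma_2&=2\varphi(Bv,w)+2\varphi(v,Bw)=2U(Bv,v)+2U(Bw,w)\\
&=2\delta(|Hv|^2+|Hw|^2)-2ch.
\end{align*}
Therefore
\[
2\mu h-\Sigma_2=2L,\qquad L\doteqdot h\tr H-\delta(|Hv|^2+|Hw|^2).
\]

To estimate $\Sigma_3$, let $f_k$ be the projection of $e_k$ to the orthogonal
complement of $v$ and $w$ with respect to the inner product $U$. Then
\[
h\sum_kU(f_k,f_k)=h\tr U-|Uv|^2-|Uw|^2=\delta L,
\]
which shows that $L\geq0$. The elements $F(v,e_k)$ and $F(e_k,w)$ differ from
$F(v,f_k)$ and $F(f_k,w)$ by multiples of $F(v,w)$. By (\ref{eq gauge}) we may
therefore replace $e_k$ by $f_k$ in $\Sigma_3$. Rescaling the two vectors in
(\ref{eq barrier}) by reciprocal factors shows that $\nu(F(v,f_k))^2$ and
$\nu(F(f_k,w))^2$ are both at most $h\,U(f_k,f_k)$. By Lemma \ref{lem bracket}
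and $\|\cdot\|\leq\nu$,
\[
\Sigma_3\leq2\sum_k\nu(F(v,f_k))\,\nu(F(f_k,w))\leq2h\sum_kU(f_k,f_k)=2\delta L.
\]
Altogether $\frac12\ell^{\prime}\geq2(1-\delta)L\geq0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm pointwise}]
The functions $[F_{A_0}]$ and $\kappa_{\mathbb{C}}$ are continuous and $M$ is
compact. So we can choose $\delta<1$, a norm $\nu$ of the form (\ref{eq nu}) and
a smooth positive function $c(\cdot,0)$ such that
\[
[F_{A_0}]_{\nu}\leq\delta\,c(\cdot,0),\qquad c(\cdot,0)\leq\kappa_{\mathbb{C}}.
\]
Let $Y(\cdot,0)=0$ and $c_0=\min c(\cdot,0)$. Then $(R,F,c,Y)\in\mathcal{K}$ at
every point at time $0$. The set $\mathcal{K}$ is invariant under
$O(n)\times G$, so it defines a parallel subset of the corresponding vector
bundle. By Proposition \ref{prop ode} and Theorem \ref{thm max}, the solution
stays in $\mathcal{K}$ for as long as $g$, $A$, $c$ and $Y$ all exist. For every
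orthonormal pair this gives
\begin{equation}
\nu(F_{12})\leq\delta\Big(c+\frac{Y_{11}+Y_{22}}{2}\Big)
\leq\delta(c+Y_{11}+Y_{22})\leq\delta R_{1212}. \label{eq final}
\end{equation}
Hence $F$, $c$ and $Y$ are bounded as long as $R$ is bounded. The system
(\ref{eq aux}) is semilinear parabolic, so a bounded solution of it can be
continued, and the same is true for the Yang--Mills flow. Thus all of these
solutions exist on $[0,T)$, and (\ref{eq final}) holds there.

Since $\kappa_{\mathbb{C}}>0$, the normalized flow
$\hat{g}(\tau)=\psi(t)g(t)$, where $d\tau=\psi(t)\,dt$, converges smoothly as
$\tau\rightarrow\infty$ to a metric of constant curvature $\kappa_{\infty}>0$.
In the time $\tau$ the connection solves (\ref{eq YM}) with respect to
$\hat{g}(\tau)$, and the inequality $\nu(F_{12})\leq\delta R_{1212}$ is
invariant under scaling. Choose numbers
$\delta\kappa_{\infty}<\lambda_0<\kappa_1<\kappa_2<\kappa_{\infty}$. For
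$\tau\geq\tau_0$, with $\tau_0$ large, the metric $\hat{g}(\tau)$ satisfies
condition \textbf{II} with the constant $\kappa_2$, and
$[F]_{\nu}\leq\lambda_0$.

In evolving orthonormal frames for $\hat{g}$, equation (\ref{eq Bochner})
acquires a linear term of size at most $C|\partial_{\tau}\hat{g}||\Phi|$. Since
$\partial_{\tau}\hat{g}\rightarrow0$, after increasing $\tau_0$ the estimate
(\ref{eq key}) holds for the full reaction term with $\kappa=\kappa_1$. The
argument of section \ref{sect fixed} now gives $[F]_{\nu}\leq\lambda(\tau)$,
where $\lambda$ solves (\ref{eq logistic}) with $\kappa=\kappa_1$ and
$\lambda(\tau_0)=\lambda_0$. So $F$ decays exponentially in $\tau$, and by Lemma
\ref{lem converge} the connection converges smoothly to a flat one.
\end{proof}

\end{document}
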